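# Minimax estimation of the local Bartlett spectrum of a locally stationary Hawkes process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roueff and von Sachs estimate the local Bartlett spectrum with mean squared error $T^{-4\beta/(5\beta+2)}$, where $\beta\le1$ is the smoothness in time. We show that under their assumptions the minimax mean squared error is the polynomially smaller $(\log T/T)^{2\beta/(2\beta+1)}$, and we extend this to all $\beta>0$. We also obtain the minimax uniform rate, an estimator that attains it without knowing $\beta$, and a central limit theorem. When the fertility function has only a moment of order $s$, the rate at frequency zero has a phase transition at $s=1/(4\beta+1)$.

## 1. Model and results

Let $\nu(u)\ge0$ and $p(r;u)\ge0$ be measurable, with $p(r;u)=0$ for $r<0$. The locally stationary Hawkes process $N=N_T$ of [1, 2] has conditional intensity
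$$\lambda(t)=\nu(t/T)+\int_{x<t}p(t-x;t/T)\,N(dx).$$
It is constructed as a cluster process. Immigrants form a Poisson process of intensity $\nu(x/T)$. Each point $x$ has children forming a Poisson process of intensity $K(x,y)=p(y-x;y/T)$.

We observe $N$ on $[0,T]$ and estimate the local Bartlett spectrum
$$\gamma(u,\omega)=\frac{m(u)}{2\pi|1-P(\omega;u)|^2},\qquad m(u)=\frac{\nu(u)}{1-P(0;u)},$$
where $P(\cdot;u)=\mathcal Fp(\cdot;u)$ and $\mathcal Ff(\omega)=\int f(r)e^{-i\omega r}dr$.

### Previous results

Let $[\cdot]_\beta$ be the Hölder seminorm, $0<\beta\le1$. Roueff and von Sachs [1] assume fixed positive bounds on
$$\|\nu\|_\infty,\quad[\nu]_\beta,\quad\int[p(r;\cdot)]_\beta\,dr,\quad\sup_u\|p(\cdot;u)e^{d\,\cdot}\|_\infty,\quad\sup_u\int p(r;u)e^{dr}dr,$$
where $d>0$ and the last bound is below $1$. Call this class $\Theta_{\rm RS}$. Their Theorems 2 and 3 give a kernel estimator with pointwise mean squared error $O(T^{-4\beta/(5\beta+2)})$. They leave three problems open: finding classes on which that estimator is minimax, choosing the bandwidths from the data, and proving a central limit theorem.

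I know of no better bound for this problem. The closest later results are the following.

- Mammen [3] estimates $\nu$ and $p$ when $p$ is compactly supported in the lag and well approximated by $J\gg\log T$ splines. With time bandwidth $h$, the stochastic error is $O_P(\sqrt{J/(Th)})$.
- Mastrilli [4] finds the minimax rate for Hölder spectra of *stationary* point processes.
- Herrera-Marín [5] treats *stationary* Hawkes processes with completely monotone kernels of tail index $s\in(0,1)$. He obtains the minimax rate $T^{-s/(2s+1)}$ for the branching ratio, through the spectrum at zero, together with a central limit theorem and adaptation results.

### The classes

For $\beta>0$ and $k=\lceil\beta\rceil-1$, put $|f|_\beta=\sum_{j\le k}\|f^{(j)}\|_\infty+[f^{(k)}]_{\beta-k}$. Let $p^*(r)=\sup_up(r;u)$. Given $\zeta\in(0,1)$ and $L>0$, let $\Theta$ consist of all $(\nu,p)$ with
$$\sup_u\int p(r;u)\,dr\le\zeta,\qquad|\nu|_\beta\le L,\qquad\int|p(r;\cdot)|_\beta\,dr\le L,\qquad\int p^*W\le L .$$
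The *exponential class* has $W(r)=e^{dr}$ with $d>0$. The *power class* has $W(r)=(1+r)^s$ with $s>0$. No smoothness or boundedness in $r$ is assumed. Up to null sets in $r$, $\Theta_{\rm RS}$ is contained in an exponential class with exponent $d/2$.

Fix $u\in(0,1)$ and $\omega\in\mathbb R$. Let $D=I\times[-\Omega,\Omega]$, where $I\subset(0,1)$ is a nondegenerate compact interval. The root mean square minimax risks are
$$\mathcal R_T(u,\omega)=\inf_{\hat\gamma}\sup_\Theta\|\hat\gamma-\gamma(u,\omega)\|_2,\qquad\mathcal R_T(D)=\inf_{\hat\gamma}\sup_\Theta\big\|\sup_D|\hat\gamma-\gamma|\big\|_2 ,$$
with infima over all estimators.

### New results

**Theorem 1.** On $\Theta_{\rm RS}$, and on every exponential class with any $\beta>0$,
$$\mathcal R_T(u,\omega)\asymp\Big(\frac{\log T}T\Big)^{\beta/(2\beta+1)},\qquad\mathcal R_T(D)\asymp\Big(\frac{\log^2T}T\Big)^{\beta/(2\beta+1)} .$$

For $\beta=1$ the mean squared error thus improves from $T^{-4/7}$ to $(\log T/T)^{2/3}$, and the logarithm cannot be removed.

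**Theorem 2.** Consider a power class, and put
$$\alpha=\frac1{2+1/\beta+1/s},\qquad\alpha_0=\frac{2\beta s}{2\beta+s+1}.$$
Note that $\alpha\le\alpha_0$ exactly when $s(4\beta+1)\ge1$.

1. If $s(4\beta+1)\ge1$, then $\mathcal R_T(u,\omega)\asymp T^{-\alpha}$ and $\mathcal R_T(D)\asymp(\log T/T)^\alpha$.
2. If $s(4\beta+1)<1$, then $\mathcal R_T(u,0)$ and $\mathcal R_T(D)$ are $O(T^{-\alpha_0})$. Both are $\asymp T^{-\alpha_0}$ if $\beta\ge1/2$, and both equal $T^{-\alpha_0+o(1)}$ if $\beta<1/2$.
3. If $\omega\ne0$ and $s(4\beta+1)\ge1-2\beta$, then $\mathcal R_T(u,\omega)\asymp T^{-\alpha}$. For $\beta\ge1/2$ this covers every $s>0$.
4. If $s=2$ and $\beta\le1$, the estimator of [1] attains the pointwise minimax rate $T^{-\alpha}=T^{-2\beta/(5\beta+2)}$.

Part 4 answers the first question of [1]. Theorem 3 below settles the other two for the new estimator.

Two points remain open, both for very heavy tails with $\beta<1/2$: the factor $T^{o(1)}$ in part 2, and the pointwise rate at $\omega\neq0$ outside the range of part 3.

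The lower bound in part 2 reflects confounding between self-excitation and a varying baseline, a problem known from applications [6]. One step of its proof shows that the exponential Hawkes process is exactly a Cox process (Proposition 9).

**Conventions.** Throughout, $T$ is large and $b=\min(\beta,1)$. Constants $C,c>0$ do not depend on $T$, on the bandwidths, or on $(\nu,p)\in\Theta$. Put
$$\rho=\frac{1+\zeta}2,\qquad d'=d\min\Big(1,\frac{1-\rho}{2L}\Big).$$
Let $\tau(M)=e^{-d'M}$ for the exponential class and $\tau(M)=M^{-s}$ for the power class. Covariances of complex variables are bilinear. The letter $\chi$ denotes an auxiliary function, chosen anew in each argument.

## 2. The estimator

The estimator combines a flat-top lag window [7] with filters that annihilate polynomial trends, as in difference-based variance estimation [8, 9].

Fix an integer $\beta_+\ge\beta$. Let $w$ be Lipschitz and supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,\beta_+$. Let $\phi$ be real, smooth and supported in $[-1,1]$, with $\int\phi=1$. Let $\psi$ be real, smooth and supported in $[-3,3]$, with $\psi=1$ on $[-2,2]$. For $z\in\mathbb R$ set
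$$\phi_z(x)=e^{izx}\phi(x)-\pi_z(x)1_{[5,6]}(x),\qquad\psi_z(x)=e^{-izx}\psi(x)-\tilde\pi_z(x)1_{[-6,-5]}(x).$$
Here $\pi_z,\tilde\pi_z$ are the unique polynomials of degree at most $\beta_+$ that make the moments of $\phi_z,\psi_z$ of orders $0,\dots,\beta_+$ vanish.

These functions and their $z$-derivatives are uniformly bounded. The corrections are placed so that they do not affect small lags:
$$k_z(r):=\int\phi_z(x)\psi_z(x+r)\,dx=e^{-izr}\qquad(|r|\le1).\tag{1}$$

Choose $h$ and $M$ with $1\le M\le Th$ and $7h\le\min(u,1-u)$. Write
$$H=Th,\qquad n=H/M,\qquad B=M(M/T)^{2\beta},\qquad w_H(t)=H^{-1}w\big((t-Tu)/H\big),$$
$$f_t(x)=M^{-1/2}\phi_{M\omega}\Big(\frac{x-t}M\Big),\qquad g_t(x)=M^{-1/2}\psi_{M\omega}\Big(\frac{x-t}M\Big).$$
The estimator is
$$\hat\gamma(u,\omega)=\frac1{2\pi}\,\mathrm{Re}\int w_H(t)\,N(f_t)\,N(g_t)\,dt .\tag{2}$$
It uses only points of $[0,T]$.

**Theorem 3.** (a) Given $W,\zeta,L$ and $0<\beta_-\le\beta_+$, a data-driven choice of $(h,M)$ attains the upper bounds for $\mathcal R_T(D)$ in Theorems 1 and 2 simultaneously for all $\beta\in[\beta_-,\beta_+]$.

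(b) Fix $(\nu,p)\in\Theta$ with $\nu(u)>0$. If $n\to\infty$ and $\sqrt n\,(h^\beta+\tau(M)+B)\to0$, then
$$\sqrt{\frac n{V(M\omega)}}\Big(\frac{\hat\gamma(u,\omega)}{\gamma(u,\omega)}-1\Big)\Rightarrow\mathcal N(0,1),\qquad V(z)=\frac{\|w\|_2^2}2\int\big(\mathrm{Re}\,k_z(r)+\mathrm{Re}\,k_z(-r)\big)^2dr .$$

The function $V$ is known and bounded, and by (1) it is bounded away from zero. So (b) gives confidence intervals without estimating any further quantity.

## 3. Moments of the process

We have $\int K(x,y)\,dx\le\zeta$. For any $r_0>0$, splitting at lag $r_0$ gives
$$\int K(x,y)\,dy\le\zeta+L(r_0/T)^b+L/W(r_0).$$
Hence $\int K(x,y)\,dy\le\rho$ for large $T$.

Let $\mathcal C_x$ be the cluster started at $x$, including $x$. By the Laplace functional of a Poisson cluster process,
$$\mathrm{cum}\big(N(f_1),\dots,N(f_k)\big)=\int\nu(x/T)\,E\prod_i\mathcal C_x(f_i)\,dx=:\int f_1\otimes\dots\otimes f_k\,d\kappa_k .$$
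The measures $\kappa_k$ are nonnegative and symmetric.

**Lemma 4.** For all $k\ge1$ and Borel sets $A$, $\kappa_k(A\times\mathbb R^{k-1})\le C^kk!\,|A|$. In particular $\mathrm{Var}\,N(f)\le C\|f\|_2^2$ for real $f$.

*Proof.* Fix $G\in(1,1/\rho)$ and let $z=Ge^{-\rho(G-1)}>1$. Let $\mathcal C_x^j$ be the cluster cut after generation $j$, and put
$$G_j(x)=Ez^{|\mathcal C_x^j|},\qquad F_j(x)=E\big[\mathcal C_x^j(A)z^{|\mathcal C_x^j|}\big].$$
Decompose at the first generation. The exponential and Mecke formulas for Poisson processes give
$$G_{j+1}(x)=z\exp\int K(x,y)(G_j(y)-1)\,dy,\qquad F_{j+1}(x)=G_{j+1}(x)\Big(1_A(x)+\int K(x,y)F_j(y)\,dy\Big).$$
By induction $G_j\le G$. Therefore $\|F_{j+1}\|_1\le G(|A|+\zeta\|F_j\|_1)$, and so $\|F_j\|_1\le G|A|/(1-G\zeta)$. Let $j\to\infty$ and use $l^{k-1}\le(k-1)!\,(\log z)^{1-k}z^l$. The variance bound follows by Cauchy–Schwarz with respect to $\kappa_2$. ∎

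Let $m_T$ be the mean density of $N$. Put $R_u=\sum_{j\ge0}p(\cdot;u)^{*j}$, let $\check R_u$ be its reflection, and let $\Sigma_u=m(u)\,\check R_u*R_u$. This measure has Fourier transform $2\pi\gamma(u,\cdot)$.

**Lemma 5.** (a) $|m_T(T\cdot)|_\beta\le C$ and $\sup_\omega|\gamma(\cdot,\omega)|_\beta\le C$.

(b) There are nonnegative measures $\Sigma_{T,y}$ with
$$\mathrm{Cov}(N(f),N(g))=\iint f(y)g(y+r)\,\Sigma_{T,y}(dr)\,dy .$$
The masses of $\Sigma_{T,y}$ and $\Sigma_u$ are at most $C$. For all $M\ge1$,
$$\Sigma_u(|r|>M)\le C\tau(M),\qquad\|\Sigma_{T,y}-\Sigma_u\|_{TV}\le C\big(M/T+|y/T-u|\big)^b+C\tau(M).$$

*Proof.* (a) With $S_l=r_1+\dots+r_l$,
$$m_T(Tu)=\sum_{j\ge0}\int\nu(u-S_j/T)\prod_{l=1}^jp(r_l;u-S_{l-1}/T)\,dr .$$
Differentiate the $j$th integrand at most $\lceil\beta\rceil-1$ times, and take at most one Hölder difference. This gives at most $(j+1)^{\lceil\beta\rceil}$ terms, each with at most $\lceil\beta\rceil$ affected factors. Bound the factor coming from $\nu$ by $CL$, and each affected factor $p$ by $C|p(r_l;\cdot)|_\beta$. Integrating in the order $r_j,\dots,r_1$ gives the summable bound $C(j+1)^{\lceil\beta\rceil}\zeta^j$.

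The claim for $\gamma$ follows from $|P(\omega;\cdot)|_\beta\le L$ and $|P|\le\zeta$.

(b) Let $Kf(x)=\int K(x,y)f(y)\,dy$ and $U=\sum_jK^j$, so that $Uf(x)=E\mathcal C_x(f)$. For bounded $f,g$, the bounded function $v(x)=E[\mathcal C_x(f)\mathcal C_x(g)]$ satisfies $v=Uf\cdot Ug+Kv$. Hence $v=U(Uf\cdot Ug)$ and
$$\mathrm{Cov}(N(f),N(g))=\int m_T\,Uf\,Ug .$$

Expanding the three factors expresses $\Sigma_{T,y}$ as a sum over $i,j,k\ge0$ of integrals over paths. Starting from $y$, a path takes $i$ backward steps to a point $x$. From $x$ it takes $j$ further backward steps to an immigrant $x_0$. From $x$ it also takes $k$ forward steps to the endpoint $y+r$. Its weight is $\nu(x_0/T)$ times one factor $K$ for each step. Freezing all time arguments of $\nu$ and $p$ at $u$ gives $\Sigma_u$.

Let $l=i+j+k$. Given the earlier steps, each step integrates to at most $\rho$, whether frozen or not. So each term has mass at most $L\rho^l$.

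*Paths of total length above $M$.* In the power case some step exceeds $M/l$. Bounding that step by $p^*$ shows that these paths have mass at most $L^2l\rho^{l-1}(l/M)^s$. In the exponential case, convexity gives $\int p^*(r)(e^{d'r}-1)\,dr\le Ld'/d\le(1-\rho)/2$. The mass is then at most $Le^{-d'M}((1+\rho)/2)^l$. Both bounds also hold for frozen weights.

*Paths of total length at most $M$.* All time arguments lie within $\Delta=M/T+|y/T-u|$ of $u$. Freeze the factors one at a time, using $|p(r;v)-p(r;u)|\le|p(r;\cdot)|_\beta\Delta^b$ and the same bound for $\nu$. The total change is at most $C(l+1)\rho^l\Delta^b$.

There are at most $(l+1)^2$ triples for each $l$. Summing over $l$ proves (b). ∎

## 4. Upper bounds

### 4.1 Bias and fluctuations

**Proposition 6.** Uniformly in $u$ and $\omega$, and for every even integer $q\ge2$ with $q^3\le n$,
$$|E\hat\gamma-\gamma|\le C\big(h^\beta+\tau(M)+(M/T)^b+B\big),\qquad\|\hat\gamma-E\hat\gamma\|_q\le C(1+\sqrt B)\sqrt{q/n}.$$

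*Proof.* **Bias.** The vanishing moments, Taylor's formula and Lemma 5(a) give
$$|EN(f_t)|+|EN(g_t)|\le CM^{1/2}(M/T)^\beta=C\sqrt B.\tag{3}$$
Put $e=(M/T)^b+\tau(M)$. Since $\|f_t\|_1\|g_t\|_\infty\le C$, Lemma 5(b) and (1) give
$$\mathrm{Cov}(N(f_t),N(g_t))=\int k_{M\omega}(r/M)\,\Sigma_{t/T}(dr)+O(e)=2\pi\gamma(t/T,\omega)+O(e).$$
Integrating against $w_H$ adds an error $O(h^\beta)$, by Lemma 5(a).

**Cumulants.** Write $\bar N=N-EN$. Then $2\pi(\hat\gamma-E\hat\gamma)=Q-EQ+\bar N(F)$, where
$$Q=\iint A(x,y)\,\bar N(dx)\bar N(dy),\qquad A(x,y)=\mathrm{Re}\int w_H(t)f_t(x)g_t(y)\,dt,$$
$$F=\mathrm{Re}\int w_H(t)\big(f_t\,EN(g_t)+g_t\,EN(f_t)\big)\,dt .$$
We have $|A|\le C/H$. Also $A$ vanishes unless $|x-y|\le12M$ and both $x,y$ lie within $7H$ of $Tu$. By (3), $|F|\le C\sqrt{BM}/H$, and $F$ is supported in the same interval.

We use the Leonov–Shiryaev formula [10, Theorem 2.3.2]. For $k\ge2$ it gives
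$$\mathrm{cum}_k(Q)=\sum_\pi\int\prod_{i=1}^kA(x_i,y_i)\,d\bigotimes_{S\in\pi}\kappa_{|S|}.$$
The sum is over partitions $\pi$ of the $2k$ variables that have no singletons and whose blocks are connected by the edges $(x_i,y_i)$.

Such a partition has $j\le k$ blocks. Choose a spanning tree on the blocks and integrate from the leaves. Each non-root block has a coordinate confined to an interval of length $24M$ determined by its parent. The root has a coordinate in an interval of length $14H$. By Lemma 4 the term is at most
$$C^kH^{1-k}M^{j-1}\prod_{S\in\pi}|S|!\tag{4}$$
in absolute value.

A partition with ordered blocks is obtained by cutting a permutation into pieces. So $\sum_\pi\prod|S|!\le4^k(2k)!\le16^k(k!)^2$. Hence $Z=Q-EQ$ satisfies
$$|\mathrm{cum}_k(Z)|\le C^k(k!)^2n^{1-k}\qquad(k\ge2).\tag{5}$$
By Lemma 4 and $M^{k/2}\le M^{k-1}$, so does $Z=\bar N(F)/\sqrt B$.

**Moments.** For a centred variable $Z$,
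$$EZ^q=\sum_{j\le q/2}\frac{q!}{j!}\sum_{\substack{k_1+\dots+k_j=q\\k_i\ge2}}\ \prod_i\frac{\mathrm{cum}_{k_i}(Z)}{k_i!}.$$
The inner sum has at most $2^q$ terms, $k_i!\le2q^{k_i-2}$, and $q!/j!\le q^{q-j}$. Thus (5) and $n\ge q^3$ give
$$EZ^q\le C^q(q^2/n)^q\sum_{j\le q/2}(n/q^3)^j\le C^q(q/n)^{q/2}.\qquad∎$$

### 4.2 Upper bounds in Theorem 1 and Theorem 2(1, 2)

Let $\ell=1$ for the pointwise risk and $\ell=\log T$ for the uniform risk. The claimed rates are
$$\varepsilon_T=(\ell\log T/T)^{\beta/(2\beta+1)}\quad\text{(exponential)},\qquad\varepsilon_T=\max\{(\ell/T)^\alpha,T^{-\alpha_0}\}\quad\text{(power)}.$$
Let $\hat\gamma_\varepsilon$ be the estimator (2) with
$$\tau(M)=\varepsilon,\qquad n=\ell/\varepsilon^2,\qquad h=nM/T .$$
This choice does not involve $\beta$.

Suppose $\varepsilon_T\le\varepsilon\le(\log T)^{-2}$. In the power case, $h^\beta\le\varepsilon$ is equivalent to $\varepsilon\ge(\ell/T)^\alpha$, and $B\le\varepsilon$ is equivalent to $\varepsilon\ge T^{-\alpha_0}$. In the exponential case $M\le C\log T$, so again $h^\beta+B\le C\varepsilon$. In both cases $(M/T)^b\le h^\beta+1/n$. The bias is therefore $O(\varepsilon)$, and Proposition 6 with $q=2$ gives the pointwise bounds.

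For the uniform bounds take $q=2\lceil\log T\rceil$, so that $q^3\le n$. Put $N_*=N([0,T])$. Lemma 4 gives $Ee^{cN_*}\le e^{CT}$, hence $\|N_*\|_{2q}\le CT$. On $D$, the estimator is bounded by $CN_*^2$ and has Lipschitz constant at most $CTN_*^2$.

Restricting $\hat\gamma_\varepsilon-E\hat\gamma_\varepsilon$ to a grid of mesh $T^{-5}$ therefore costs $O(T^{-2})$ in $L^q$. Taking the maximum over the $O(T^{10})$ grid points costs a factor $(CT^{10})^{1/q}\le C$. Thus
$$\big\|\sup_D|\hat\gamma_\varepsilon-\gamma|\big\|_q\le C_1\varepsilon\qquad\big(\varepsilon_T\le\varepsilon\le(\log T)^{-2}\big).\tag{6}$$
All constants so far are uniform over $\beta\in[\beta_-,\beta_+]$.

### 4.3 Upper bound in Theorem 2(3)

Fix $\omega\ne0$ and use $\hat\gamma_\varepsilon$ with $\ell=1$ and $\varepsilon=T^{-\alpha}$. Then $M$ is a power of $T$. Integration by parts shows that the coefficients of $\pi_{M\omega}$ and $\tilde\pi_{M\omega}$ are $O(M^{-k})$ for every $k$.

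Let $\chi$ be an even Schwartz function whose Fourier transform is $1$ near $0$ and vanishes outside $[-|\omega|/2,|\omega|/2]$. Its moments of positive order vanish, so Lemma 5(a) gives $\|m_T-m_T*\chi\|_\infty\le CT^{-\beta}$.

On the support of $\mathcal F\chi$, the Fourier transforms of $e^{i\omega x}\phi(x/M)$ and $e^{-i\omega x}\psi(x/M)$ are $O(M^{-k})$, as are their derivatives. Hence $\|f_t*\chi\|_1+\|g_t*\chi\|_1=O(M^{-k})$ for every $k$.

So (3) holds with $B$ replaced by $MT^{-2\beta}+T^{-1}$. The same is then true of Proposition 6, where $B$ entered only through (3). Finally, $MT^{-2\beta}\le\varepsilon$ is equivalent to $s(4\beta+1)\ge1-2\beta$.

### 4.4 Upper bound in Theorem 2(4)

The estimator of [1] is
$$\int w_H|X_t|^2dt-\Big|\int w_HX_t\,dt\Big|^2,\qquad X_t=M^{-1/2}\int e^{i\omega(x-t)}\chi\Big(\frac{x-t}M\Big)N(dx).$$
There $w$ and $\chi$ are bounded with compact support, $w$ is a probability density, and $|\mathcal F\chi|^2$ is a centred probability density with finite variance.

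For $s=2$, $\partial_\omega^2\gamma$ is bounded. So Lemma 5 gives, on the support of $w_H$,
$$E|X_t-EX_t|^2=\int|\mathcal F\chi(\xi)|^2\gamma(u,\omega+\xi/M)\,d\xi+O(h^\beta+M^{-2})=\gamma(u,\omega)+O(h^\beta+M^{-2}).$$
The estimator is unchanged if the constant $EX_{Tu}$ is subtracted from every $X_t$. After this subtraction, $|EX_t|^2\le CMh^{2\beta}$ by Lemma 5(a).

The fluctuation bounds of Proposition 6 used only such a bound on the means and the sizes and supports of the filters. They apply to the first integral with $B=Mh^{2\beta}$. The fourth-moment bound for linear statistics shows that the second term has $L^2$ norm $O(1/n+Mh^{2\beta})$.

Take $\varepsilon=T^{-\alpha}$, $M=\varepsilon^{-1/2}$ and $h=\varepsilon^{1/\beta}$. Then $n=\varepsilon^{-2}$ and $Mh^{2\beta}=\varepsilon^{3/2}$, so the error is $O(\varepsilon)$.

### 4.5 Proof of Theorem 3

(a) We use Lepski's method [11], with $\ell=\log T$. Let $\mathcal E$ be the set of powers of $2$ in $[T^{-1},(\log T)^{-2}]$ for which $7h\le\mathrm{dist}(I,\{0,1\})$. Put $C_2=e^{10}C_1$. Let $\hat\varepsilon$ be the least $\varepsilon\in\mathcal E$ such that
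$$\sup_D|\hat\gamma_\varepsilon-\hat\gamma_{\varepsilon'}|\le2C_2\varepsilon'\quad\text{for all }\varepsilon'\in\mathcal E,\ \varepsilon'\ge\varepsilon .$$

Let $\varepsilon_*$ be the element of $\mathcal E\cap[\varepsilon_T,2\varepsilon_T)$. By (6) and Markov's inequality, outside an event of probability at most $T^{-19}$ we have $\sup_D|\hat\gamma_\varepsilon-\gamma|\le C_2\varepsilon$ for all $\varepsilon\ge\varepsilon_*$ in $\mathcal E$. Then $\hat\varepsilon\le\varepsilon_*$, and the error of $\hat\gamma_{\hat\varepsilon}$ is at most $3C_2\varepsilon_*$.

On the exceptional event the error is at most $C(1+N_*^2)$. By Hölder's inequality this contributes $O(T^{2-19/4})$ to the risk.

(b) The hypotheses imply $h\to0$, $M\to\infty$ and $B\to0$. The bias and $\|\bar N(F)\|_2$ are $o(n^{-1/2})$. By (5), the cumulants of $\sqrt n\,Q$ of each order $k\ge3$ tend to zero. By the method of moments it remains to prove, with $\gamma=\gamma(u,\omega)$, that
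$$n\,\mathrm{Var}\,Q=(2\pi\gamma)^2V(M\omega)+o(1).\tag{7}$$

By (4), the one-block partition contributes $O(1/H)=o(1/n)$ to the variance. The two pairings give finitely many integrals, against $w_H(t)w_H(t')\,dt\,dt'$, of products of two covariances $\mathrm{Cov}(N(a_t),N(a'_{t'}))$. Here $a,a'$ are among $f,g$ and their conjugates.

For each fixed $r$ and the appropriate sign, $\|a'_{t'}(\cdot+r)-e^{\pm i\omega r}a'_{t'}\|_2\to0$. This follows from continuity of translations in $L^2$, since the polynomial corrections are fixed if $\omega=0$ and tend to zero otherwise. Lemma 5(b) and dominated convergence now give
$$\mathrm{Cov}(N(a_t),N(a'_{t'}))=2\pi\gamma\int a_ta'_{t'}+o(1),$$
uniformly for $t,t'$ in the support of $w_H$.

Both the covariance and its approximation have $L^1(dt')$ norm $O(M)$. Substituting the approximation therefore changes the variance by $o(M/H)$, and
$$\mathrm{Var}\,Q=\frac{(2\pi\gamma)^2}2\iint\big(A(x,y)+A(y,x)\big)^2dx\,dy+o(1/n).$$
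Since $w$ is Lipschitz, $A(x,y)=w_H(x)\,\mathrm{Re}\,k_{M\omega}((y-x)/M)+O(M/H^2)$. The same holds with $w_H(y)$ in place of $w_H(x)$. The errors are supported on a set of area $O(MH)$. This gives (7). ∎

## 5. Lower bounds in Theorem 1 and Theorem 2(1, 3, 4)

Let $\ell$ be as in Section 4.2. Put $\varepsilon=(\ell\log T/T)^{\beta/(2\beta+1)}$ in the exponential case and $\varepsilon=(\ell/T)^\alpha$ in the power case. For $\Theta_{\rm RS}$ use $W(r)=e^{dr}$. Define $M$ and $h$ by $W(M)=1/\varepsilon$ and $h^\beta=\varepsilon$. In all cases
$$Th\varepsilon^2/M\le C\ell.\tag{8}$$

Let $\chi$ be smooth and supported in $(-1,1)$, with $0\le\chi\le1=\chi(0)$. For the pointwise risk use the single centre $u_1=u$. For the uniform risk take $\omega=0$ and $J\asymp1/h$ centres $u_j\in I$ with spacing $2h$.

Put $\chi_j(v)=\chi((v-u_j)/h)$ for $j\ge1$, and $\chi_0=0$. For small constants $m,\delta>0$ define
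$$p_j(r;v)=\frac{\delta\varepsilon}M1_{[0,M]}(r)\big(1+\chi_j(v)\cos\omega r\big),\qquad\nu_j(v)=m\Big(1-\int p_j(r;v)\,dr\Big).$$
The compensation in the baseline, also used in [5], makes the mean density exactly $m$. Indeed, this constant solves the contracting equation $m_T(y)=\nu_j(y/T)+\int m_T(x)K(x,y)\,dx$.

*Membership.* We have $p_j^*W\le(2\delta/M)1_{[0,M]}$ and $\int|p_j(r;\cdot)|_\beta\,dr\le C\delta$. So all hypotheses lie in the class, including in the case of $\Theta_{\rm RS}$, when $m$ and $\delta$ are small.

*Separation.* Expanding $|1-P|^{-2}$ gives, for $j\ge1$ and $i\ne j$,
$$\gamma_j(u_j,\omega)-\gamma_i(u_j,\omega)=\frac{m\delta\varepsilon}{\pi M}\int_0^M\cos^2(\omega r)\,dr+O(\varepsilon^2)\ge c\delta\varepsilon .$$

*Information.* The laws $\mathbb P_j$ agree on $(-\infty,0]$. Revealing this past can only increase the divergence. The likelihood formula for point processes [12] then gives
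$$\mathrm{KL}(\mathbb P_j,\mathbb P_0)\le E_j\int_0^T\Big(\lambda_j\log\frac{\lambda_j}{\lambda_0}-\lambda_j+\lambda_0\Big)dt\le\frac2m\int_0^TE_j(\lambda_j-\lambda_0)^2dt,$$
since $\lambda_0\ge m/2$. Moreover
$$\lambda_j(t)-\lambda_0(t)=\int_{x<t}(p_j-p_0)(t-x;t/T)\,\big(N(dx)-m\,dx\big)$$
is centred under $\mathbb P_j$. By Lemma 4 its second moment is at most $C\delta^2\varepsilon^2\chi_j(t/T)^2/M$. By (8), $\mathrm{KL}(\mathbb P_j,\mathbb P_0)\le C\delta^2\ell$.

The risk is at least a constant times the separation in two situations [13, Theorems 2.2 and 2.5]: two hypotheses with bounded divergence, and $J+1$ hypotheses with divergences at most $(\log J)/10$. The first applies when $\ell=1$. The second applies when $\ell=\log T$ and $\delta$ is small, because $\log J\asymp\log T$. ∎

## 6. The lower bound in Theorem 2(2)

It suffices to treat $\mathcal R_T(u,0)$. We show that a stationary Hawkes process cannot be distinguished from a Poisson process with a random smooth baseline. An analogous transition occurs for variance estimation in regression with an unknown mean [9], and we borrow the idea of moment-matching priors from there.

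### 6.1 Reduction

Here $s<1$. Put $m=L/2$, and for $\mu\in(0,1)$ and a small constant $\delta>0$ let
$$M=T^\mu,\qquad\varepsilon=\delta M^{-s},\qquad\sigma=\varepsilon/M=o(\varepsilon^2).$$
The critical value of $\mu$ is $\mu_0=2\beta/(2\beta+s+1)$. At $\mu=\mu_0$ we have $\varepsilon=\delta T^{-\alpha_0}$ and $\sqrt\sigma(T/M)^\beta=\sqrt\delta$.

We shall choose a time-independent kernel $p$ with
$$\eta:=\int p\asymp\varepsilon,\qquad\|p\|_\infty\le C\sigma,\qquad\int(1+r)^sp(r)\,dr\le C\delta.\tag{9}$$
Let $\mathbb H$ be the law on $[0,T]$ of the stationary Hawkes process with this kernel and baseline $m(1-\eta)$. Its parameters lie in $\Theta$ for small $\delta$, and
$$2\pi\gamma(u,0)=m(1-\eta)^{-2}\ge m+2m\eta.$$
A Poisson process with parameters $(\nu,0)$ has $2\pi\gamma(u,0)=\nu(u)$.

It therefore suffices to find a prior on
$$\{\nu\ge0:\ |\nu|_\beta\le L,\ |\nu(u)-m|\le m\eta\}\tag{10}$$
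whose mixture of Poisson laws is within $o(1)$ of $\mathbb H$ in total variation. Indeed, comparing $2\pi\hat\gamma$ with $m+\frac32m\eta$ gives a test between the two laws. Its error probabilities must sum to at least $1-o(1)$, and hence $\mathcal R_T(u,0)\ge c\varepsilon$.

Let $c_k$ be the $k$th factorial cumulant density of the Hawkes process. This is the intensity of ordered $k$-tuples of distinct points from a common cluster. Thus $c_1=m$. The function $c_2(x,y)$ depends only on $x-y$, and its Fourier transform is $2\pi\gamma-m$.

**Lemma 7.** $\|c_k\|_\infty\le C_k\sigma^{k-1}$ and $\int c_k(x_1,\dots,x_k)\,dx_2\cdots dx_k\le C_k\varepsilon^{k-1}$.

*Proof.* The cluster size has the Borel law $e^{-\eta j}(\eta j)^{j-1}/j!\le(e\eta)^{j-1}$. So its $k$th factorial moment is at most $C_k\varepsilon^{k-1}$. By stationarity this proves the second bound.

Given the genealogical tree, the displacements along its edges are independent with density $p/\eta\le C/M$. List $k$ distinct vertices by nondecreasing depth. Fix all displacements except those on the edges directly above the last $k-1$ of them. The map from the root position and these $k-1$ displacements to the $k$ positions is triangular with unit diagonal. So the positions have joint intensity at most $m(C/M)^{k-1}$. Sum over tuples and average over trees. ∎

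### 6.2 The case $\beta\ge1/2$

Take $\mu=\mu_0$.

**The kernel.** Let $\chi$ be an even Schwartz probability density with $\mathcal F\chi$ supported in $[-1,1]$. Consider the equation
$$p_1(r)=\varepsilon(\chi*\chi)(r)+\int_0^\infty p_1(r+x)p_1(x)\,dx\qquad(r\ge0).$$
The last term comes from a bounded bilinear map for the norm $\|f\|_\infty+\int_0^\infty(1+r)^s|f|$. For small $\varepsilon$, iteration from zero converges to a nonnegative solution of norm $O(\varepsilon)$, with $\int p_1\ge\varepsilon/2$.

Extend $p_1$ by zero. Adding the equation to its reflection and taking Fourier transforms gives
$$|1-\mathcal Fp_1|^2=1-\varepsilon(\mathcal F\chi)^2 .$$
Put $p(r)=p_1(r/M)/M$. This kernel satisfies (9). Its spectrum gives $c_2(x,y)=m\sigma\,(g*g)((x-y)/M)$, where
$$\mathcal Fg=\mathcal F\chi\,\big(1-\varepsilon(\mathcal F\chi)^2\big)^{-1/2}.$$
The function $g$ is even, and its Schwartz seminorms are bounded uniformly in $\varepsilon$. The binomial series shows that $g\ge0$.

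The function $t\mapsto g(x-t)g(y-t)$ has Fourier support in $[-2,2]$. By Poisson summation, its sum over $\mathbb Z$ equals its integral. Therefore
$$c_2(x,y)=\sum_{j\in\mathbb Z}g_j(x)g_j(y),\qquad g_j(x)=\sqrt{m\sigma}\,g(x/M-j).\tag{11}$$

**The prior.** Fix an integer $k_0\ge4$, depending only on $\beta$ and $s$, with $T\varepsilon^{k_0/2}\to0$. Let $\xi_j$ be independent copies of a bounded variable $\xi$ whose moments of orders below $k_0$ equal those of a standard normal variable $Z$. Gauss–Hermite quadrature provides such a variable. Put
$$\nu(v)=m+\sum_j\xi_jg_j(Tv).$$
Then $\|\nu-m\|_\infty\le C\sqrt\sigma=o(\varepsilon)$ and $|\nu-m|_\beta\le C\sqrt\sigma(T/M)^\beta=C\sqrt\delta$. So the prior is supported on (10) for small $\delta$.

**Generating functionals.** In the rest of this subsection, spatial integrals and norms are over $[0,T]$ or its powers. A finite signed measure $\mathbb Q$ on finite configurations is determined by
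$$G(v)=\int\prod_{x\in\mathbf x}(1+v(x))\,\mathbb Q(d\mathbf x),\qquad-1\le v\le0 .$$
Write $\|G\|$ for the total variation norm of $\mathbb Q$. Products of functionals correspond to superposition, so $\|GG'\|\le\|G\|\,\|G'\|$. Let $G_0(v)=e^{(m/2)\int v}$ be the functional of the Poisson process of rate $m/2$.

**Lemma 8.** For symmetric $F\in L^2([0,T]^k)$,
$$\big\|G_0(v)\langle F,v^{\otimes k}\rangle\big\|\le\sqrt{k!}\,(2/m)^{k/2}\|F\|_2.$$

*Proof.* Under the Poisson law of rate $a=m/2$, the multiple Wiener–Itô integral satisfies [14, Chapters 12 and 18]
$$EI_k(F)^2=k!\,a^k\|F\|_2^2,\qquad E\Big[I_k(F)\prod_x(1+v(x))\Big]=a^kG_0(v)\langle F,v^{\otimes k}\rangle .$$
So the signed measure in question has density $a^{-k}I_k(F)$. Apply Cauchy–Schwarz. ∎

**Step 1: from Hawkes clusters to pairs.** The functional of $\mathbb H$ satisfies
$$\log G_{\mathbb H}(v)=\int\Big(\prod_{x\in\mathbf x}(1+v(x))-1\Big)\mathcal Q(d\mathbf x),$$
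where $\mathcal Q$ is the finite intensity measure of the nonempty traces of clusters on $[0,T]$.

Expand the product. Its terms of degree at least $k_0$ sum to
$$\sum_{i_1<\dots<i_{k_0}}v(x_{i_1})\cdots v(x_{i_{k_0}})\prod_{i>i_{k_0}}(1+v(x_i)),$$
which has norm at most $2^{k_0}\binom{|\mathbf x|}{k_0}$. By Lemma 7,
$$\log G_{\mathbb H}(v)=\sum_{1\le k<k_0}\frac{\langle c_k,v^{\otimes k}\rangle}{k!}+\mathrm{Rem}(v),\qquad\|\mathrm{Rem}\|\le CT\varepsilon^{k_0-1}=o(1).$$

Let $G_2(v)=\exp\big(m\int v+\frac12\langle c_2,v^{\otimes2}\rangle\big)$. This is the functional of a Poisson cluster process made of pairs, with intensity $c_2/2$, and singletons, with intensity $m-\int c_2(x,y)\,dy\ge m/2$. The Hawkes process also has singleton clusters at rate at least $m(1-\eta)e^{-\eta}\ge m/2$.

Hence $G_{\mathbb H}^tG_2^{1-t}/G_0$ is the functional of a probability measure for every $t\in[0,1]$. Now
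$$G_{\mathbb H}-G_2=\int_0^1G_{\mathbb H}^tG_2^{1-t}\,(\log G_{\mathbb H}-\log G_2)\,dt .$$
Lemma 7 gives $\|c_k\|_2^2\le C_kT(\varepsilon\sigma)^{k-1}$. So by Lemma 8,
$$\|G_{\mathbb H}-G_2\|\le C\sum_{3\le k<k_0}\|c_k\|_2+o(1)\le C\sqrt T\,\varepsilon^2/M+o(1).$$
Since $\beta\ge1/2$, we have $T=M^{1+(1+s)/(2\beta)}\le M^{2+s}$. The bound therefore tends to zero.

**Step 2: from pairs to the prior.** By (11),
$$G_2(v)=e^{m\int v}\prod_jEe^{Z\langle g_j,v\rangle}.$$
The Poisson mixture has the same functional with $\xi$ in place of $Z$. Enumerate $\mathbb Z$ and replace the factors one at a time.

When factor $j$ is replaced, the product of all other factors, divided by $G_0$, is the functional of a probability measure. Indeed, given the $\xi_i$ already introduced, it describes pairs with nonnegative intensity and singletons with intensity at least $m/2-C\sqrt\sigma-C\varepsilon>0$.

We have $\|g_j\|_2^2\le C\varepsilon$ and $|EZ^k|\le\sqrt{k!}$. By Lemma 8, the replacement costs at most
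$$\sum_{k\ge k_0}\frac{|E\xi^k-EZ^k|}{\sqrt{k!}}(2/m)^{k/2}\|g_j\|_2^k\le C\|g_j\|_2^{k_0}.$$
Since $\sum_j\|g_j\|_2^2\le CT\sigma$, the total cost is $O(T\varepsilon^{k_0/2})=o(1)$. The intermediate functionals thus converge in norm, and their pointwise limit is the functional of the mixture.

Together with Step 1, this proves $\mathcal R_T(u,0)\ge cT^{-\alpha_0}$.

### 6.3 The case $\beta<1/2$

Take $p(r)=(\varepsilon/M)e^{-r/M}$ for $r\ge0$. This kernel satisfies (9).

**Proposition 9.** A stationary Hawkes process with this kernel, $0<\varepsilon<1$, is a Cox process on every half-line $(-\infty,t_0]$. Its random intensity is $\Lambda=\sum_ig_i$, where $(g_i)$ is a Poisson process of nonnegative functions. For bounded $f$ with compact support in the half-line,
$$\mathrm{cum}_k\Big(\int f\Lambda\Big)=\langle c_k,f^{\otimes k}\rangle.\tag{12}$$

*Proof.* By scaling and translation take $M=1$ and $t_0=0$. Let $\nu$ be the baseline. For $x_1<\dots<x_k\le x_{k+1}=0$ put
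$$a_l=e^{-(x_{l+1}-x_l)},\qquad\theta_l=\sum_{i\le l}e^{-(x_l-x_i)}.$$
Then $\theta_1=1$ and $\theta_{l+1}=1+a_l\theta_l$.

Within a cluster, the conditional intensity at $x_{l+1}$ is $\varepsilon a_l\theta_l$. By the likelihood formula, the traces of clusters on $(-\infty,0]$ have intensity
$$j_k(x)=\nu\varepsilon^{k-1}\prod_{i\le k}e^{-\varepsilon(1-e^{x_i})}\prod_{l<k}a_l\theta_l .$$

Möhle [15] constructs a càdlàg Feller process $Y$ on $[0,\infty)$, the Mittag-Leffler process, with
$$E[Y_{t+r}^\theta\mid Y_t=y]=y^{\theta e^{-r}}\frac{\Gamma(1+\theta)}{\Gamma(1+\theta e^{-r})}\qquad(\theta\ge0).$$
Successive conditioning gives
$$E_y\prod_{i\le k}Y_{-x_i}=y^{a_k\theta_k}\prod_{l\le k}\frac{\Gamma(1+\theta_l)}{\Gamma(1+a_l\theta_l)}=y^{a_k\theta_k}\frac{\theta_1\cdots\theta_k}{\Gamma(1+a_k\theta_k)} .$$
The integral of this expression against $e^{-y}dy/y$ is $\theta_1\cdots\theta_{k-1}/a_k$.

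Let $\mathbf e$ be an independent standard exponential variable. Let $\mathbf n$ be the $\sigma$-finite law of the integrable function
$$g(x)=\varepsilon e^{-\varepsilon(1-e^x)}\,Y_{-x}\,1\{-x<\mathbf e\}\qquad(x\le0)$$
when $Y_0$ has initial measure $(\nu/\varepsilon)e^{-y}dy/y$. Since $\mathbb P(\mathbf e>-x_1)=a_1\cdots a_k$, we obtain
$$\int g(x_1)\cdots g(x_k)\,\mathbf n(dg)=j_k(x).$$

Let $(g_i)$ be a Poisson process with intensity $\mathbf n'(dg)=e^{\int g}\mathbf n(dg)$. Attach to each $g_i$ an independent Poisson configuration of intensity $g_i$. Such a configuration has density $e^{-\int g}g(x_1)\cdots g(x_k)$ at $x_1<\dots<x_k$. So the nonempty configurations form a Poisson process with intensities $j_k$, exactly as the Hawkes clusters do. Their union is Cox with intensity $\sum_ig_i$.

The factorial moments of a Poisson configuration give $c_k=\int g^{\otimes k}\,\mathbf n'(dg)$. Campbell's formula then gives (12). ∎

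Apply the proposition with $t_0=2T$ and any fixed $\mu\in(\mu_0,1)$. We obtain the prior by smoothing $\Lambda$.

**Moment bounds.** Inverting the spectrum gives
$$c_2(x,y)=m\sigma\,\frac{2-\varepsilon}{2(1-\varepsilon)}\,e^{-(1-\varepsilon)|x-y|/M}.$$
Let $f$ be as in (12), with $\|f\|_1\le C$, and put $X=\int f(\Lambda-m)$. Then $\mathrm{Var}X\le C\sigma$. If also $\int f=0$ and $f$ is supported in an interval of length $l$, the Lipschitz bound on $c_2$ gives $\mathrm{Var}X\le C\sigma l/M$.

Let $q\ge4$ be even and $S=\max\{(\mathrm{Var}X)^{1/2},\mathrm{cum}_q(X)^{1/q}\}$. Since $\mathrm{cum}_k(X)=\int\langle f,g\rangle^k\,\mathbf n'(dg)$, Hölder's inequality gives $|\mathrm{cum}_k(X)|\le S^k$ for $2\le k\le q$. The moment–cumulant formula, (12) and Lemma 7 then yield
$$\|X\|_q\le C_q\big((\mathrm{Var}X)^{1/2}+\sigma^{1-1/q}\big).\tag{13}$$

**Regularity.** Let $\chi$ be a smooth probability density supported in $[-1,1]$. Put
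$$l_j=2^{-j}M,\qquad\Lambda_j=\Lambda*\big(l_j^{-1}\chi(\cdot/l_j)\big),\qquad\Delta_0=\Lambda_0-m,\qquad\Delta_j=\Lambda_j-\Lambda_{j-1}\quad(j\ge1).$$
Choose $j_*$ with $2^{j_*}\asymp T/M$. By (13), for $x\in[0,T]$ and $i=0,1,2$,
$$\|l_j^i\Delta_j^{(i)}(x)\|_q\le C_q\big(\sqrt{\sigma2^{-j}}+\sigma^{1-1/q}\big).$$

For $l\le T$ we have the elementary bound $\sup_{[0,T]}|F|^q\le C_ql^{-1}\int_0^T(|F|^q+|lF'|^q)$. Also $\sigma^{-1}=O(T^2)$, and $T/l_j=O(T^2)$ for $j\le j_*$. Hence
$$\Big\|\sup_{[0,T]}\big(|\Delta_j|+l_j|\Delta_j'|\big)\Big\|_q\le C_qT^{4/q}\big(\sqrt{\sigma2^{-j}}+\sigma\big).$$

Define $\nu(v)=\Lambda_{j_*}(Tv)$ on $[0,1]$, extended continuously by constants. The $\beta$-Hölder norm of $\Delta_j(T\cdot)$ on $[0,1]$ is at most $C(T/l_j)^\beta$ times the supremum above. Put $\varrho=\sqrt\sigma(T/M)^\beta$. Since $\beta<1/2$,
$$\big\|\,|\nu-m|_\beta\big\|_q\le C_qT^{4/q}\sum_{j\le j_*}(2^jT/M)^\beta\big(\sqrt{\sigma2^{-j}}+\sigma\big)\le C_qT^{4/q}(\varrho+\varrho^2).$$
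As $\mu>\mu_0$, $\varrho$ decays like a power of $T$. So the right side tends to zero for a large fixed $q$.

Moreover $E(\nu(u)-m)^2\le C\sigma=o(\varepsilon^2)$. Hence the event
$$\mathcal A=\{|\nu-m|_\beta\le m/2,\ |\nu(u)-m|\le m\eta\}$$
has probability tending to one. The prior is the law of $\nu$ given $\mathcal A$. It is supported on (10).

**Cost of smoothing.** For $j\ge j_*$ we have $E(\Lambda_j(x)-\Lambda_{j_*}(x))^2\le C\sigma2^{-j_*}$. Lebesgue's differentiation theorem and Fatou's lemma give
$$E\int_0^T(\Lambda-\Lambda_{j_*})^2\le CT\sigma2^{-j_*}\le C\varepsilon\to0 .$$
On $\mathcal A$, the Kullback–Leibler divergence between the Poisson laws with intensities $\Lambda$ and $\Lambda_{j_*}$ is at most $(2/m)\int_0^T(\Lambda-\Lambda_{j_*})^2$. By Pinsker's inequality and Proposition 9, the mixture is within $o(1)$ of $\mathbb H$.

Thus $\mathcal R_T(u,0)\ge c_\mu T^{-\mu s}$ for every $\mu\in(\mu_0,1)$ and all large $T$. Since $\mu_0s=\alpha_0$, this completes the proof of Theorem 2. ∎
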